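\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\renewcommand{\labelenumi}{(\alph{enumi})}
\allowdisplaybreaks

\title[Zeta values at the end of the Heisenberg chain]
{Odd zeta values at the end of the Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
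We solve the reduced quantum Knizhnik--Zamolodchikov equation of type $C_n$ that governs the ground state of the half-infinite spin-$\frac12$ Heisenberg antiferromagnet. It follows that every entry of every reduced density matrix at a free end is a polynomial in $\zeta(3),\zeta(5),\dots$ with rational coefficients. This is the boundary counterpart of the Boos--Korepin conjecture. When the first bond has an arbitrary positive strength, as in the spin chain Kondo model, we express these matrices through the same numbers and derivatives of the digamma function.
\end{abstract}

\maketitle

\section{Introduction}

We determine the ground state correlation functions near the first site of the spin-$\frac12$ chain
\begin{equation}\label{H}
H_L=J\,S_1\cdot S_2+\sum_{j=2}^{L-1}S_j\cdot S_{j+1},\qquad J>0,
\end{equation}
in the limit $L\to\infty$. They are obtained by solving a reduced quantum Knizhnik--Zamolodchikov (QKZ) equation of type $C_n$.

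For the chain without boundary, Boos and Korepin \cite{BK} conjectured that all correlation functions are polynomials in $\log2,\zeta(3),\zeta(5),\dots$ with rational coefficients. Boos, Jimbo, Miwa, Smirnov and Takeyama proved this in \cite{B1,B2}; see \cite{Fu} for recent work on the periodic chain. With a boundary, the correlation functions of $n$ sites of the XXZ chain were written as $n$-fold integrals in \cite{J1,KK}, and QKZ equations for them were found in \cite{J2}. The integral formulas have since been extended to nonparallel boundary fields \cite{NT} and to positive temperature \cite{KT}. To our knowledge, their isotropic limits have not been evaluated for general $n$, and it has not been known whether the Boos--Korepin statement survives at a boundary.

We prove that it does, and that $\log2$ is no longer needed (Theorem \ref{main}). For example, at a free end ($J=1$),
\begin{equation}\label{values}
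\begin{aligned}
\langle S_1\cdot S_2\rangle&=\tfrac14-\tfrac34\zeta(3)&&=-0.65154\dots,\\
\langle S_2\cdot S_3\rangle&=\tfrac14-3\zeta(3)-\tfrac{15}4\zeta(5)+\tfrac{441}{64}\zeta(7)&&=-0.29649\dots,\\
\langle S_1\cdot S_3\rangle&=\tfrac14-\tfrac{27}4\zeta(3)-\tfrac{45}8\zeta(5)+\tfrac{441}{32}\zeta(7)&&=0.19971\dots.
\end{aligned}
\end{equation}

The proof starts from the finite chain and uses neither the integral formulas nor any hypothesis on Bethe roots. From \cite{B1} we take the idea of reconstructing the density matrix from its poles by means of traces over spaces of fractional dimension. The main new step is to rewrite the boundary QKZ equation as an inhomogeneous Baxter equation for an auxiliary open chain, whose space of states is the algebra of local operators.

The same solution covers every $J>0$. For $J\ne1$, \eqref{H} is the spin chain Kondo model, whose spectrum and thermodynamics were studied by the Bethe ansatz in \cite{FZ,Wa,LSA,KP}. Differentiating the ground state energy of \cite{FZ} in $J$ gives $\langle S_1\cdot S_2\rangle$. We obtain finite expressions for all correlation functions, including the correlation $\langle S_1\cdot S_n\rangle$ of the impurity with a spin at any distance.

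In what follows $L$ is always even, and we write $J=1/(1-\xi^2)$ with $\xi\in i\R\cup(0,1)$.

\section{Transfer matrices of the open chain}

We recall Sklyanin's transfer matrices \cite{Sk} and their fusion \cite{MN} for trivial reflection matrices. Proofs are included to fix the normalizations.

Let $V=\C^2$ and $M_n=\End(V^{\otimes n})$. Let $\sigma=2S$ be the vector of Pauli matrices and $P$ the flip of $V\otimes V$, and put
$$R(u)=u-P,\qquad \check R(u)=1-uP,\qquad \check R_j=\check R_{j,j+1}.$$
For a $2\times2$ matrix $X$, whose entries need not commute, put $\overline X=\tr X-X=\sigma^yX^t\sigma^y$. Then $\tr(\overline X\,\overline Y)=\tr(XY)$. If the entries of $X$ commute with those of $Y$, then $\overline{XY}=\overline Y\,\overline X$.

Consider a chain $V^{\otimes N}$, with $N$ even and inhomogeneities $\xi_1,\dots,\xi_N$. With an auxiliary space $V_a$, define
\begin{align*}
T_a(u)&=R_{aN}(u-\xi_N)\cdots R_{a1}(u-\xi_1),\\
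\widehat T_a(u)&=R_{a1}(u+\xi_1)\cdots R_{aN}(u+\xi_N).
\end{align*}
The Yang--Baxter equation, $\overline{R(u)}=-R(1-u)$ and $R(u)R(-u)=1-u^2$ give
\begin{gather}
R_{ab}(u-v)T_a(u)T_b(v)=T_b(v)T_a(u)R_{ab}(u-v),\label{RTT}\\
\overline{T(u)}=\widehat T(1-u),\qquad T(u)\widehat T(-u)=\prod_j\bigl(1-(u-\xi_j)^2\bigr).\label{inv}
\end{gather}
We set
$$U(u)=T(u)\widehat T(u),\quad t(u)=\tr_aU(u),\quad \tau(u;X)=\tr_a\bigl(T(u)X\widehat T(u)\bigr).$$
The operators $t(u)$ commute with $SU(2)$ and, by \cite{Sk}, with each other. Regarding $V_a$ as site $N+1$, we have
\begin{equation}\label{tcheck}
t(u)=\tr_{N+1}\check R_N(u-\xi_N)\cdots\check R_1(u-\xi_1)\check R_1(u+\xi_1)\cdots\check R_N(u+\xi_N).
\end{equation}
For $N=L$ and inhomogeneities $(\xi,0,\dots,0)$ this shows that $t'(0)=-8H_L/J+\mathrm{const}$. We call this case the \emph{physical chain}.

\begin{lem}\label{cross}
We have $t(1-u)=t(u)$, and $u\,\tau(u;X)=(1-u)\tau(1-u;X)$ for traceless $X\in M_1$. Moreover $U(u)=\frac12t(u)+uB(u)$, where $B$ is a polynomial with $B(1-u)=B(u)$.
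\end{lem}

\begin{proof}
Let each of $X,Y\in M_1$ be the identity or traceless. By \eqref{inv}, $f(u)=\tr_a(YT(u)X\widehat T(u))$ is the matrix element of $T_a(u)T_b(1-u)$ between the tensors given by $\sigma^yY$ and $X\sigma^y$. Such a tensor is antisymmetric for the identity and symmetric for a traceless matrix. Hence $\check R(2u-1)$ acts on it by $\epsilon=2u$ or $\epsilon=2-2u$, respectively. Now \eqref{RTT} gives $\epsilon_Yf(u)=\epsilon_Xf(1-u)$, which contains all the assertions.
\end{proof}

Let $\Sigma$ be the spin vector of the $d$-dimensional irreducible representation $V_d$. Put $\cL_j(z)=z-\Sigma\cdot\sigma_j$ and
\begin{equation}\label{td}
t_d(z)=\tr_{V_d}\cL_N(z-\xi_N)\cdots\cL_1(z-\xi_1)\,\cL_1(z+\xi_1)\cdots\cL_N(z+\xi_N).
\end{equation}
Thus $t_2(z)=t(z+\frac12)$ and $t_1(z)=\chi(z):=\prod_j(z^2-\xi_j^2)$.

The $SU(2)$-average of a monomial of degree $m$ in $\Sigma$ is a polynomial in $\Sigma^2=(d^2-1)/4$. So the trace of the monomial is an odd polynomial in $d$ of degree at most $m+1$. Its coefficient of $d^{m+1}$ is the mean of the monomial over the sphere of radius $\frac12$. In particular $t_d(z)$ is a polynomial over $\Q$ in $d,z,\xi_j$, odd in $d$. Following \cite{B1} we let $d$ be complex, and we define
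$$W(u,v)=(u+v-1)\,t_{u-v}\Bigl(\frac{u+v-1}2\Bigr).$$
Then $W(v,u)=-W(u,v)$ and $W(v+1,v)=2v\chi(v)$.

\begin{lem}\label{fusion}
The polynomial $Q(u)=W(u,v)$ satisfies $Q(1-u)=Q(u)$ and Baxter's equation
\begin{equation}\label{TQ}
(u-\tfrac12)\,t(u)Q(u)=u\chi(u)Q(u-1)+(u-1)\chi(u-1)Q(u+1).
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove \eqref{TQ} when $d=u-v$ is a positive integer. Put $z=u-\frac{d+1}2$ and $C=\Sigma\cdot\sigma_a$. On $V_a\otimes V_d=V_{d+1}\oplus V_{d-1}$, the eigenvalues of $C$ are $\frac{d-1}2$ and $-\frac{d+1}2$. Hence those of $K=u+z-C$ are $2z+1$ and $2u$, and those of $K'=u+z-1+C$ are $2u-2$ and $2z-1$.

Let $\mathcal T,\widehat{\mathcal T}$ be the two halves of the product in \eqref{td}. The Yang--Baxter equation gives $\widehat TK\mathcal T=\mathcal TK\widehat T$. Also $\overline{K'}\,\overline K=2z(2u-1)$, so $\tr_a(K'XK)=2z(2u-1)\tr X$ for $X\in M_1$. Therefore
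$$2z(2u-1)\,t(u)t_d(z)=\tr(K'T\widehat TK\mathcal T\widehat{\mathcal T})=\tr(K'\,T\mathcal T\,K\,\widehat T\widehat{\mathcal T}),$$
with traces over $V_a\otimes V_d$. Writing $\Sigma'=\Sigma+\frac12\sigma_a$, we have
$$R_{aj}(u)\cL_j(z)=(u-\tfrac12)z+\tfrac12C-\bigl\{(u-\tfrac12)\Sigma'-\tfrac d4\sigma_a-\tfrac14[C,\sigma_a]\bigr\}\cdot\sigma_j.$$
This is block triangular, because the eigenvalues of $C$ differ by $d$. The diagonal blocks of $\sigma_a$ are $\pm2\Sigma'/d$. So the diagonal blocks of the product are $(u-1)\cL_j(z+\frac12)$ on $V_{d+1}$ and $u\,\cL_j(z-\frac12)$ on $V_{d-1}$. Applying this with $u,z$ both shifted by $\pm\xi_j$ gives \eqref{TQ}.

Equation \eqref{TQ} is invariant under $u\mapsto1-u$, so $Q(u)-Q(1-u)$ is a solution. It vanishes at $\frac12$. For generic $\xi_j$, the equation at $u=\frac12$ shows that it vanishes at $\frac32$, and hence at all positive half-integers. Being a polynomial, it is zero.
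\end{proof}

\section{Reduced QKZ equation and main result}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$. We regard $M_n$ as the space of states of a chain with the $2n$ sites $1^*,\dots,n^*,n,\dots,1$, in this order. The Pauli matrices of site $j$ are the left multiplications by $\sigma_j$, and its inhomogeneity is $-\lambda_j-1$. Those of site $j^*$ are the right multiplications by $-\sigma_j$, and its inhomogeneity is $-\lambda_j$.

The operators of Section 2 for this chain are written in boldface, and the auxiliary space is labelled $0$. They act by matrix multiplication on $M_{n+1}=\End(V_0)\otimes M_n$. Put
$$a(u)=\prod_{j=1}^n\bigl((u-\lambda_j)^2-1\bigr),\qquad b(u)=\prod_{j=1}^n(u+\lambda_j)(u-1-\lambda_j).$$
For $Z\in M_{n+1}$ we define $\Phi_u(Z)$ by the first of the following formulas. The second follows from \eqref{inv}.
\begin{equation}\label{Phi}
\Phi_u(Z)=\frac{\bT(-u)\overline Z}{a(u)},\qquad \overline Z=\frac{\widehat\bT(u)\Phi_u(Z)}{a(u-1)}.
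\end{equation}
To interpret $\Phi_u$, let $G=R_{0n}(u-\lambda_n)\cdots R_{01}(u-\lambda_1)\in M_{n+1}$. The entries of $R_{0j}(\lambda_j-u)$, acting by right multiplication, form the matrix $-R_{0j^*}(u+1-\lambda_j)$. Hence, for $X\in M_1$,
\begin{equation}\label{GXG}
\tr_0(GX_0ZG^{-1})=\frac{\tr_0\bigl(\widehat\bT(u+1)X_0Z\bigr)}{a(u)}=\tr_0\bigl(\Phi_u(Z)\overline X_0\bigr).
\end{equation}

\begin{df}\label{def}
A sequence of continuous maps $D_n:(i\R)^n\to M_n$, with $D_0=1$, is an admissible solution of the reduced QKZ equation if the following hold.
\begin{enumerate}
\item $D_n(\dots,\lambda_{j+1},\lambda_j,\dots)=\Ad\check R_j(\lambda_j-\lambda_{j+1})\,D_n(\dots,\lambda_j,\lambda_{j+1},\dots)$.
\item $D_n(\lambda)$ is even in $\lambda_1$.
\item For each $\lambda$, the function $F(u)=\Phi_u(D_{n+1}(u,\lambda))$ has the form
\begin{equation}\label{Fw}
F(u)=\tfrac12\,1\otimes D_n(\lambda)+(1-u)w(u),\qquad\tr_0w(u)=0,
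\end{equation}
where $w$ extends continuously to the strip $0\le\re u\le1$, is holomorphic inside, tends to $0$ at infinity, and satisfies $w(1-u)=w(u)$.
\end{enumerate}
\end{df}

The three symmetries correspond to generators of the affine Weyl group of type $C$, as in \cite{Ch,J2}. We extend $F$ by \eqref{Fw} wherever $w$ is defined.

The ground state of $H_L$ is unique, as we recall in Section 4. By a \emph{limit point} we mean a sequence $\rho_n\in M_n$, $n\ge1$, to which its reduced density matrices on the sites $1,\dots,n$ converge along some sequence $L\to\infty$.

\begin{prop}\label{phys}
For each $J>0$ and each limit point there is an admissible solution such that $w(\xi)$ is continuous in $\lambda$ and
\begin{equation}\label{rho}
\Phi_\xi(\rho_{n+1})=F(\xi)\qquad\text{at }\lambda=0.
\end{equation}
If $J=1$, then $\rho_n=D_n(0,\dots,0)$.
\end{prop}

To describe the solution we introduce
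\begin{equation}\label{phi}
\varphi(x)=\sum_{k\ge1}\frac{(-1)^k\,2k}{x^2-k^2},\qquad\Omega(u,v)=\varphi(u+v)-\varphi(u-v).
\end{equation}
The function $\varphi$ is a combination of four digamma functions, with residue $\pm(-1)^k$ at $\pm k$. It satisfies
\begin{gather}
\varphi(x+1)+\varphi(x)=-\frac1{x(x+1)},\label{shift}\\
\varphi(x)=2\log2+2\sum_{m\ge1}(1-4^{-m})\zeta(2m+1)x^{2m}\qquad(|x|<1).\label{taylor}
\end{gather}
Since $\varphi(ix)=2\int_0^\infty\cos(xs)(e^s+1)^{-1}ds$, integration by parts gives an asymptotic expansion of $\varphi(u)$ in $\Q[[u^{-1}]]$ as $u\to i\infty$. The function $\Omega$ is symmetric, and odd in each variable.

Call $\lambda\in(i\R)^n$ \emph{generic} if the $2n$ numbers $\pm\lambda_j$ are distinct. Write $\mu=\lambda_1$, and mark with $\circ$ the objects attached to $\lambda^\circ=(\lambda_2,\dots,\lambda_n)$. Define
\begin{equation}\label{Y}
Y_1(u)=\frac{\bW(u,\mu)\,R_{01}(2)\,\bT^\circ(1-\mu)\bigl(P_{01}\otimes D_{n-1}(\lambda^\circ)\bigr)}{4u(u-1)\,b(u)\,b(\mu)\,a^\circ(\mu-1)}.
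\end{equation}
To define $Y_j$, move $\lambda_j$ to the first position, form \eqref{Y}, and restore the order by the conjugations of Definition \ref{def}(a). Finally put
$$\mathcal P=\{0,1\}\cup\{\lambda_j+m,\ 1-\lambda_j-m:\ 1\le j\le n,\ 0\le m\le2\}.$$

\begin{prop}\label{rec}
For any admissible solution and generic $\lambda$,
\begin{equation}\label{recursion}
w(u)=\sum_{j=1}^n\Bigl\{\Omega(u,\lambda_j)Y_j(u)-\pi_j(u)-\sum_{c\in\mathcal P}\frac{\res_{v=c}\Omega(v,\lambda_j)Y_j(v)}{u-c}\Bigr\},
\end{equation}
where $\pi_j$ is the polynomial part of the expansion of $\Omega(u,\lambda_j)Y_j(u)$ as $u\to i\infty$.
\end{prop}

The two propositions are proved in Sections 4 and 5. We first draw the consequences.

\begin{thm}\label{fact}
There is exactly one admissible solution. It has the form
$$D_n(\lambda)=\sum_{\mathfrak m}f_{\mathfrak m}(\lambda)\prod_{\{i,j\}\in\mathfrak m}\Omega(\lambda_i,\lambda_j),$$
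where $\mathfrak m$ runs over the sets of disjoint pairs in $\{1,\dots,n\}$ and the matrices $f_{\mathfrak m}$ have entries in $\Q(\lambda_1,\dots,\lambda_n)$.
\end{thm}

\begin{proof}
Limit points exist by compactness, so Proposition \ref{phys} gives existence. Formulas \eqref{recursion}, \eqref{Fw} and \eqref{Phi} determine $D_{n+1}$ from $D_n$ and $D_{n-1}$, which gives uniqueness.

Write $\Omega_{ij}=\Omega(\lambda_i,\lambda_j)$. Since $\bW(1+\mu,\mu)=2\mu\chi(\mu)=0$, Lemma \ref{fusion} shows that $Y_j$ is regular at $1+\lambda_j$ and $-\lambda_j$. So its poles are simple and lie among the points $c=0,1,-\lambda_i,1+\lambda_i$ with $i\ne j$. By \eqref{shift}, $\Omega(c,\lambda_j)$ differs there from $0$ or $\pm\Omega_{ij}$ by an element of $\Q(\lambda)$. It follows by induction that $D_n$ is a polynomial in the $\Omega_{ij}$ over $\Q(\lambda)$, of total degree at most one in $\Omega_{12},\dots,\Omega_{1n}$.

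The $\Omega_{ij}$, $i<j$, are algebraically independent over $\C(\lambda)$, by a standard argument of Ostrowski type. Suppose not, and take a monic relation $Q\in\C(\lambda)[y_{ij}]$ whose leading monomial is least in a graded order. A shift $\lambda_k\mapsto\lambda_k+2$ adds a rational function to each $\Omega_{ij}$. It therefore acts on $\C(\lambda)[y_{ij}]$, preserves the relations, and commutes with the $\partial/\partial y_{ij}$. By minimality it fixes $Q$, and hence also a derivative $c_0+\sum c_{ij}y_{ij}$ of $Q$ of degree exactly one. Then the $c_{ij}$ are constants, and $c_0+\sum c_{ij}\Omega_{ij}$ has period $2$ in each variable. But for large $k$ its residues on $\lambda_i+\lambda_j=\pm2k$ are $\pm c_{ij}$, a contradiction.

Thus the polynomial representing $D_n$ is unique. By Definition \ref{def}(a), the degree bound for the index $1$ holds for every index.
\end{proof}

Our main result is the following.

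\begin{thm}\label{main}
For every $J>0$ and $n\ge1$, the reduced density matrix of the sites $1,\dots,n$ in the ground state of $H_L$ has a limit $\rho_n(J)$ as $L\to\infty$ through even values.
\begin{enumerate}
\item In the standard basis, the entries of $\rho_n(1)$ are polynomials of degree at most $n/2$ in $\zeta(3),\zeta(5),\dots$ with rational coefficients.
\item For $J=1/(1-\xi^2)\ne1$,
$$\rho_n(J)=A_0(\xi)+\sum_{m=1}^rA_m(\xi)\,\varphi^{(2m-1)}(\xi),$$
where $r$ and the matrices $A_m(u)$ depend only on $n$. Their entries are polynomials in $\zeta(3),\zeta(5),\dots$ whose coefficients lie in $\Q(u)$ and have poles only at integers.
\item The function $\rho_n(J)$ is real analytic on $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\xi\ne0$ and $\lambda=0$, the map $\Phi_\xi$ is invertible by \eqref{Phi}. So Proposition \ref{phys} and Theorem \ref{fact} show that for each $J$ there is only one limit point. This proves convergence.

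Put $\lambda=\varepsilon\ell$ with $\varepsilon\in i\R$. Here $\ell\in\Q^n$ is chosen so that, for small $\varepsilon\ne0$, $\lambda$ is generic and none of the finitely many denominators involved vanishes. By continuity, $D_n(0)$ is the constant term of the Laurent series of $D_n(\varepsilon\ell)$. The series of $f_{\mathfrak m}(\varepsilon\ell)$ has rational coefficients. The term $2\log2$ of \eqref{taylor} cancels in $\Omega$, so the coefficients of $\Omega(\varepsilon\ell_i,\varepsilon\ell_j)$ are rational multiples of $\zeta(3),\zeta(5),\dots$. This proves (a).

In the same way, $w(\xi)$ at $\lambda=0$ is the constant term in $\varepsilon$ of \eqref{recursion} at $u=\xi$. The variable $u$ enters that formula through polynomials, through the factors $(u-c)^{-1}$ with $c\in\mathcal P$, and linearly through
$$\Omega(u,\varepsilon\ell_j)=2\sum_{m\text{ odd}}\varphi^{(m)}(u)\frac{(\varepsilon\ell_j)^m}{m!}.$$
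Each $c$ is an integer at $\varepsilon=0$, and $\xi$ is not. Now \eqref{rho} and \eqref{Phi} give (b).

For imaginary $\xi$, including $0$, Proposition \ref{phys} says that $\rho_n(J)=D_n(\xi,0,\dots,0)$. This is even and continuous in $\xi$. Hence the meromorphic function of $\xi$ in (b) is even, is regular at $0$, and takes the value $\rho_n(1)$ there. It is therefore analytic in $\xi^2=1-1/J\in(-\infty,1)$.
\end{proof}

{\it Remark.} By (c), no local quantity of the ground state in zero field is singular at $J=4/3$, where a transition in the structure of the excited states is found in \cite{KP}.

\section{Proof of Proposition \ref{phys}}

We begin with an estimate for the auxiliary space $V_3$. Constants $c,C>0$ may depend on $J$ but not on $L$.

\begin{lem}\label{three}
Let $d=3$ and $x\in\R$. For unit vectors $e,e'\in V_3$,
$$\bigl\|\langle e|\cL_m(ix)\cdots\cL_1(ix)|e'\rangle\bigr\|\le\Bigl(\frac{1+x^2}x\tanh\frac{\pi x}2\Bigr)^m.$$
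\end{lem}

\begin{proof}
The eigenvalues of $\Sigma\cdot\sigma$ are $1$ and $-2$. So for $z=-\frac12+iy$, the operator $\cL(z)$ is $|\frac32+iy|$ times a unitary. Transposition in a Cartesian basis of $V_3$ reverses the product and replaces $\Sigma$ by $-\Sigma$. After it, the same holds for $z=\frac12+iy$. Thus on both lines the matrix element has norm at most $|\frac32+iy|^m$.

The function $\kappa(z)=(1-z^2)z^{-1}\tan(\pi z/2)$ is holomorphic on $|\re z|\le\frac12$. Its modulus is comparable to $1+|z|$ there, and equals $|\frac32+iy|$ on both lines. Apply the Phragm\'en--Lindel\"of principle to the matrix element divided by $\kappa(z)^m$.
\end{proof}

The next lemma establishes, for our chain, the absence of zeros that is usually assumed when fusion relations are solved, as in \cite{KlP}.

\begin{lem}\label{zero}
The ground state of $H_L$ is unique. For large $L$, the eigenvalue $\Lambda(u)$ of $t(u)$ on it has no zeros in $0\le\re u\le1$, and $|\Lambda(u)|\ge c\,|1-u|^{2L}$ for $u\in i\R$.
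\end{lem}

\begin{proof}
We join the ground state to an explicit vector by a path of eigenvectors, and show that no zero enters the strip along the path.

{\it The path.} Put $e_j=1-P_{j,j+1}$, so that $\check R_j(u)=1-u+ue_j$. Work in the subspace $S^z=0$, and change the signs of the basis vectors by $\prod_{j\text{ even}}\sigma^z_j$. Then the $e_j$ have nonnegative entries and $\sum e_j$ is irreducible. The product $\Theta$ of singlets on $(1,2),(3,4),\dots$ has, up to an overall sign, nonnegative entries.

By the Perron--Frobenius theorem, the lowest eigenvalue of $H_L$ in this subspace is simple, with a positive eigenvector. This vector has a definite spin and is not orthogonal to $\Theta$, so it is a singlet. Every multiplet meets the subspace, so it is the unique ground state.

First take all $\xi_j=s\in[0,\frac12]$. For $s<\frac12$, formula \eqref{tcheck} shows that $t(\frac12)$ is nonnegative and irreducible. Its Perron--Frobenius vector is a common eigenvector of the $t(u)$, and a singlet as before. At $s=0$ it is the ground state for $J=1$.

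At $s=\frac12$, the four middle factors of $U(u)$ can be reordered as
$$\bigl[R_{a2}(u-\tfrac12)R_{a1}(u+\tfrac12)\bigr]\bigl[R_{a1}(u-\tfrac12)R_{a2}(u+\tfrac12)\bigr].$$
Each bracket acts on the singlet of the sites $1,2$ by $(u-\frac12)^2-1$. Repeating this gives $t_2(z)\Theta=2(z^2-1)^L\Theta$, and \eqref{TQ} then gives
\begin{equation}\label{start}
t_d(z)\Theta=d\,(z^2-d^2/4)^L\,\Theta.
\end{equation}
Moreover $t(\frac12)=e_1\cdots e_{L-1}$ contracts the last two sites, shifts the others by two, and creates a singlet on $(1,2)$. So its $(L/2)$-th power has image $\C\Theta$, and its only nonzero eigenvalue is algebraically simple. Hence the Perron--Frobenius line is continuous on $[0,\frac12]$ and ends at $\C\Theta$.

We run this path from $s=\frac12$ to $s=0$. We then follow the ground states for the inhomogeneities $(s\xi,0,\dots,0)$, $0\le s\le1$. This is a continuous path of singlet eigenvectors of $t(u)$ and, by \eqref{TQ}, of all $t_d(z)$. The eigenvalues $\Lambda_d(z)$ are real polynomials, because $t_d$ depends on $\xi_1$ only through $\xi_1^2$. They are even, by the symmetries of $W$.

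{\it Large $z$ or $d$.} As a polynomial in $(z,d)$, $t_d(z)/d$ has degree $2L$. Its top part is the mean of $\bigotimes_j(z-\frac d2\,\nu\cdot\sigma_j)^2$ over unit vectors $\nu$. Since $g^{\otimes L}$ acts on a singlet by $(\det g)^{L/2}$, we get, for fixed $L$ and uniformly along the path,
\begin{equation}\label{top}
\Lambda_d(z)/d=(z^2-d^2/4)^L+O\bigl((|z|+d)^{2L-1}\bigr).
\end{equation}
Thus zeros with $|\re z|\le\frac12$ and $d\ge2$ can occur only for bounded $|z|+d$.

{\it The edges of the strip.} Restrict $u,v$ to a generic coset of $\Z$. By \eqref{TQ}, the eigenvalues of $W(u,v)$ form an antisymmetric matrix of rank at most two. So the Pfaffian on the four points $u+1,u,v+1,v$ vanishes. With $u,v=ix\pm\frac d2$ this polynomial identity reads
\begin{multline}\label{Tsys}
(x^2+\tfrac14)\bigl|\Lambda_d(\tfrac12+ix)\bigr|^2\\
=x^2\Lambda_{d-1}(ix)\Lambda_{d+1}(ix)+(x^2+\tfrac{d^2}4)\bigl|\chi(\tfrac d2+ix)\bigr|^2.
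\end{multline}
Suppose that $\Lambda_d\ge0$ on $i\R$ for all $d\ge2$. We claim that then
\begin{equation}\label{edge}
\bigl|\Lambda_d(\pm\tfrac12+ix)\bigr|^2\ge\tfrac12\bigl|\chi(\tfrac d2+ix)\bigr|^2>0\qquad(d\ge2).
\end{equation}
The last inequality holds because $|\re\xi_j|<1$. Since $\Lambda_1(ix)=\prod(x^2+\xi_j^2)$, the first term on the right of \eqref{Tsys} can be negative only if $d=2$, $\xi_1$ is imaginary and $|x|<|\xi|$. In that case, apply Lemma \ref{three} to the sites $2,\dots,L$ in both halves of $t_3$. The modulus of the term is then at most $C\{(1+x^2)\tanh(\pi|\xi|/2)\}^{2L-2}$, whereas $|\chi(1+ix)|^2\ge(1+x^2)^{2L-2}$. So \eqref{edge} holds once $L$ is large.

{\it Conclusion.} Consider the points of the path where no $\Lambda_d$, $d\ge2$, vanishes in $|\re z|\le\frac12$. This set is nonempty by \eqref{start} and open by \eqref{top}. On it $\Lambda_d>0$ on $i\R$, by \eqref{top}, so \eqref{edge} holds on its closure. By Hurwitz's theorem the set is closed, hence it is the whole path. At the end point $\Lambda(u)=\Lambda_2(u-\frac12)$, and \eqref{edge} gives the lower bound.
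\end{proof}

From now on $T$ belongs to the physical chain. For $u\in i\R$ the matrix $R(u)/|1-u|$ is unitary, and $|\re\xi|<1$. Hence
\begin{equation}\label{norms}
\|T(u)^{\pm1}\|,\ \|\widehat T(u)^{\pm1}\|\le C|1-u|^{\pm L}\qquad(u\in i\R).
\end{equation}
Let $\cA$ be the norm closure of the local operators on the sites $1,2,\dots$. The following maps are a version of the half-infinite transfer matrices of \cite{JM}, acting by conjugation as in \cite{B3}.

\begin{lem}\label{theta}
For $u\in i\R$ and $Z\in\End(V_a)\otimes\cA$, the norm limit
$$\theta_u(Z)=\lim_{L\to\infty}T_a(u)ZT_a(u)^{-1}$$
exists, lies in $\cA$, and is continuous in $u$. The homomorphisms $\theta_u$ are uniformly bounded.
\end{lem}

\begin{proof}
By \eqref{norms} we may assume that $Z$ is local. Identify $V_3$ with the traceless matrices by $\Sigma=\frac12\operatorname{ad}\sigma$. For traceless $X$,
$$\Ad R_{aj}(u)\,X_a=\frac{X_j-u\,(\cL_j(u)X)_a}{1-u^2}.$$
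Apply this $m$ times, to sites $j\ge2$ beyond the support of $Z$. By Lemma \ref{three}, the part traceless in $V_a$ is $O(\tanh^m(\pi|u|/2))$. The increments of the remaining part obey the same bound. So the convergence is locally uniform in $u$.
\end{proof}

The given limit point defines a state $\omega$ on $\cA$. Below, $L$ runs through the corresponding sequence, and $\omega_L$ is the ground state of $H_L$.

\begin{lem}\label{state}
We have $\omega\circ\theta_u=\omega\circ\theta_{-u}$. For $A\in\cA$ and traceless $X\in M_1$, the function $f(u)=\omega(A\,\theta_u(X))$ extends continuously to $0\le\re u\le1$ and is holomorphic inside. It satisfies
$$|f|\le C\|A\|\,\|X\|,\qquad uf(u)=(1-u)f(1-u),\qquad f(\xi)=\omega(AX_1).$$
\end{lem}

\begin{proof}
Let $Z$ be local and $u\in i\R$. By Lemma \ref{zero} and \eqref{norms}, $\|T(u)\|\,\|\widehat T(u)\|\le C|\Lambda(u)|$. By \eqref{inv},
$$T(u)Z\widehat T(u)=\bigl(\Ad T(u)Z\bigr)U(u)=U(u)\bigl(\Ad T(-u)Z\bigr).$$
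Taking $\tr_a$ and using Lemma \ref{theta}, we get, with errors in norm,
$$\frac{\tau(u;Z)}{\Lambda(u)}=\theta_u(Z)\frac{t(u)}{\Lambda(u)}+o(1)=\frac{t(u)}{\Lambda(u)}\theta_{-u}(Z)+o(1).$$
The ground state is a left and a right eigenvector of $t(u)$, since $t(u)$ commutes with $H_L$. The first assertion follows.

For the second we may take $A$ local, because the bound then extends the result to $\cA$. Put $f_L(u)=\omega_L(A\,\tau(u;X))/\Lambda(u)$. This rational function has no poles in the strip. On $i\R$ it is bounded by $C\|A\|\,\|X\|$ and converges to $f$. Lemma \ref{cross} gives $uf_L(u)=(1-u)f_L(1-u)$. So on $1+i\R$ it obeys the same bound and also converges to a continuous function. Now $f_L$ is the Poisson integral of its boundary values, and dominated convergence gives the extension.

Finally $R_{a1}(0)=-P_{a1}$ gives $T_a(\xi)X_a=X_1T_a(\xi)$. Hence $\tau(\xi;X)=X_1t(\xi)$ and $f_L(\xi)=\omega_L(AX_1)$.
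\end{proof}

We can now construct the solution. Let $Y\in M_n$ act on auxiliary spaces $a_1,\dots,a_n$, and define
$$\iota_\lambda(Y)=\lim_{L\to\infty}\Ad\bigl(T_{a_1}(\lambda_1)\cdots T_{a_n}(\lambda_n)\bigr)Y,\qquad\tr\bigl(D_n(\lambda)Y\bigr)=\omega\bigl(\iota_\lambda(Y)\bigr).$$
By Lemma \ref{theta} and \eqref{norms}, the limit exists and $\iota_\lambda=\theta_{\lambda_1}\circ(\mathrm{id}\otimes\iota_{\lambda^\circ})$. It is a homomorphism $M_n\to\cA$, continuous in $\lambda$. Condition (a) of Definition \ref{def} follows from \eqref{RTT}, because the limit commutes with operators on the auxiliary spaces. Condition (b) follows from Lemma \ref{state}.

For the same reason \eqref{RTT} gives $\iota_{(u,\lambda)}(G^{-1}YG)=\iota_\lambda(Y)$, and clearly $\iota_{(u,\lambda)}(X_0)=\theta_u(X)$. So \eqref{GXG} yields
\begin{equation}\label{Fomega}
\tr\bigl(Y\tr_0(F(u)\overline X_0)\bigr)=\omega\bigl(\iota_\lambda(Y)\,\theta_u(X)\bigr).
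\end{equation}
Taking $X=1$ gives $\tr_0F=D_n$. For traceless $X$, Lemma \ref{state} gives the rest of (c); continuity of $w$ at $u=1$ holds because $f(u)/(1-u)=f(1-u)/u$. The bound in that lemma also shows that $w(\xi)$ is continuous in $\lambda$.

Lastly, $T_a(0)=-P_{aL}\cdots P_{a2}R_{a1}(-\xi)$. Hence at $\lambda=0$, $\iota_\lambda(Y)$ is the matrix $G^{-1}YG$, taken at $u=\xi$ and placed on the sites $1,\dots,n+1$. By Lemma \ref{state}, the continuation of \eqref{Fomega} to $u=\xi$ equals $\tr(\rho_{n+1}G^{-1}YGX_0)$. By \eqref{GXG} this is \eqref{rho}. If $\xi=0$, then $\iota_0(Y)$ is $Y$ placed on the sites $1,\dots,n$. Proposition \ref{phys} is proved.\qed

\section{Proof of Proposition \ref{rec}}

Fix an admissible solution and a generic $\lambda$. In this section $\chi$ belongs to the chain $M_n$, so
$$\chi(u)=\prod_j(u^2-\lambda_j^2)\bigl(u^2-(\lambda_j+1)^2\bigr).$$
Put $p(u)=a(-u)a(u-1)$ and $g(u)=u(u-1)b(u)$. Both are invariant under $u\mapsto1-u$. We write $D_n$ also for $1\otimes D_n(\lambda)$.

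\begin{lem}\label{cont}
The function $w$ continues meromorphically to $\C$. Its poles are simple, and lie among the points $k-\lambda_j$ $(k\ge2)$ and $k+\lambda_j$ $(k\ge3)$, $k\in\Z$, and their images under $u\mapsto1-u$. The function $q=gw$ satisfies
\begin{equation}\label{inhom}
u\chi(u)q(u-1)+(u-\tfrac12)\mathbf t(u)q(u)+(u-1)\chi(u-1)q(u+1)=h(u)
\end{equation}
with a polynomial $h$. For each $\delta>0$, $w$ grows at most polynomially outside the $\delta$-neighbourhood of $\{0,\pm\lambda_1,\dots,\pm\lambda_n\}+\Z$.
\end{lem}

\begin{proof}
By \eqref{Phi} and Definition \ref{def}(b), on $i\R$ we have
\begin{equation}\label{refl}
p(u)F(-u)=\bU(u)F(u).
\end{equation}
Here $F(-u)=\frac12D_n+(1+u)w(u+1)$, so \eqref{refl} expresses $w(u+1)$ through $w(u)$. By Morera's theorem, applied to $p(u)w(u+1)$, it continues $w$ meromorphically across $\re u=1$. There are no poles on that line, since $w$ is continuous there. We iterate, and use the symmetry of $w$ on the left. The zeros of $p$ with $\re u>0$ are $1-\lambda_j$ and $2+\lambda_j$. They are simple and pairwise incongruent modulo $\Z$, which gives the statement on poles.

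Subtract from \eqref{refl} the same equation at $1-u$. By Lemma \ref{cross},
$$p(u)\bigl\{(u+1)w(u+1)+(u-2)w(u-1)\bigr\}=(u-\tfrac12)\bigl\{\mathbf B(u)D_n-\mathbf t(u)w(u)\bigr\}.$$
Multiplication by $g(u)$ gives \eqref{inhom}, because
\begin{align*}
(u-2)p(u)g(u)&=u\chi(u)g(u-1),\\
(u+1)p(u)g(u)&=(u-1)\chi(u-1)g(u+1).
\end{align*}

The left side of \eqref{inhom} differs from Baxter's equation only in the sign of the middle term. So Lemma \ref{fusion} and variation of constants give, with $v_k=v+k$,
\begin{multline*}
(-1)^{m+1}q(v_m)=\frac{\bW(v_m,v_1)q(v)+\bW(v_m,v)q(v_1)}{2v\chi(v)}\\
+\sum_{k=1}^{m-1}\frac{(-1)^k\,\bW(v_m,v_k)h(v_k)}{2v_kv_{k-1}\chi(v_k)\chi(v_{k-1})}.
\end{multline*}
Take $0\le\re v\le1$ and bound $q(v_1)$ by \eqref{refl}. Since $\bW$ is a polynomial, the growth estimate follows.
\end{proof}

We now compute the residues attached to $\mu=\lambda_1$.

\begin{lem}\label{first}
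We have
$$\res_{u=2-\mu}w(u)=\frac{R_{01}(2)\,\bT^\circ(1-\mu)\bigl(P_{01}\otimes D_{n-1}(\lambda^\circ)\bigr)}{2(2-\mu)\,a^\circ(\mu-1)}.$$
\end{lem}

\begin{proof}
At $u=\mu$ we have $GX_0=X_1G$. So \eqref{GXG} gives $\tr_0(F(\mu)\overline X_0)=X_1D_n$, that is, $F(\mu)=(1-P_{01})D_n$. The symmetry of $w$ then gives
$$F(1-\mu)=\frac{1-2\mu P_{01}}{2(1-\mu)}D_n.$$
By definition,
$$\bU(1-\mu)=R_{01}(2)\,\bT^\circ(1-\mu)\,R_{01^*}(1)R_{01^*}(1-2\mu)\,\mathbf N\,R_{01}(-2\mu),$$
where $\mathbf N=\widehat\bT^\circ(1-\mu)$. Now $R(1)R(1-2\mu)=2(1-\mu)(1-P)$ and $R(-2\mu)(1-2\mu P)=(4\mu^2-1)P$. Hence
$$\bU(1-\mu)F(1-\mu)=(4\mu^2-1)R_{01}(2)\,\bT^\circ(1-\mu)\,(1-P_{01^*})\mathbf NP_{01}D_n.$$

Write $D_n=\sum E_{kj}\otimes D^{kj}$, with matrix units $E_{kj}$ at site $1$. The $(i,j)$ entry of $1-P_{01^*}$ is right multiplication by $E_{ji}$. So the $(i,l)$ entry of $(1-P_{01^*})\mathbf NP_{01}D_n$ is
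$$\sum_{j,k}\mathbf N_{jk}(E_{lk}D_nE_{ji})=E_{li}\otimes\sum_{j,k}\mathbf N_{jk}D^{kj}.$$
Since $D_n(\mu,\lambda^\circ)=D_n(-\mu,\lambda^\circ)$, the last sum is evaluated by \eqref{GXG} and \eqref{Fw} for $\lambda^\circ$, with $u=-\mu$ and $X=1$. It equals $a^\circ(-\mu)D_{n-1}(\lambda^\circ)$. Thus
$$\bU(1-\mu)F(1-\mu)=a(-\mu)\,R_{01}(2)\,\bT^\circ(1-\mu)\bigl(P_{01}\otimes D_{n-1}(\lambda^\circ)\bigr).$$
The lemma follows from \eqref{refl} and $p'(1-\mu)=2a^\circ(\mu-1)a(-\mu)$.
\end{proof}

\begin{lem}\label{family}
For $k\ge1$, the residue of $w$ at $u=k-\mu$ and at $u=\mu-k$ is $(-1)^kY_1(u)$.
\end{lem}

\begin{proof}
Put $c_k=(-1)^k\res_{u=k-\mu}q(u)$. Taking residues in \eqref{inhom} shows that this sequence satisfies \eqref{TQ}. We have $c_1=0$, and the coefficient $(u-1)\chi(u-1)$ does not vanish at $u=k-\mu$ for $k\ge2$. Therefore
$$c_k=\frac{\bW(k-\mu,1-\mu)\,c_2}{2(1-\mu)\chi(1-\mu)}.$$
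Insert Lemma \ref{first}, and use
$$\bW(u,1-\mu)=\bW(u,\mu),\qquad\frac{g(2-\mu)}{\chi(1-\mu)}=\frac{(2-\mu)(1-\mu)}{b(\mu)}.$$
This gives the residue at $k-\mu$. The residue at $\mu-k$ follows because $w$ and $Y_1$ are both invariant under $u\mapsto1-u$.
\end{proof}

The remaining residues are governed by the same rational function. This is the reason why only the even function $\varphi$, and hence only odd zeta values, occur.

\begin{lem}\label{second}
The residue of $w$ at $u=\mu+k$ $(k\ge3)$ and at $u=-\mu-k$ $(k\ge2)$ is $-(-1)^kY_1(u)$.
\end{lem}

\begin{proof}
Fix $\lambda^\circ$, write $v$ for $\mu$, and put $D(u,v)=D_{n+1}(u,v,\lambda^\circ)$. By Definition \ref{def}(a),
\begin{equation}\label{swap}
D(u,v)=\mathcal R\,D(v,u),\qquad\mathcal R=\Ad\check R_{01}(v-u).
\end{equation}
We use the following case of the cross theorem (\cite{Si}; see also \cite{JP}). \emph{Let $I\subset\C$ be a nondegenerate segment. If a function on $(\C\times I)\cup(I\times\C)$ is entire in each variable whenever the other lies in $I$, then it extends to an entire function on $\C^2$.}

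Choose $I\subset i\R$ so that $(v,\lambda^\circ)$ is generic for $v\in I$. By Lemma \ref{cont} and \eqref{Phi}, $D$ continues meromorphically in $u$ for $v\in I$. By \eqref{swap} it continues in $v$ for $u\in I$. With $\lambda_0=u$ and $\lambda_1=v$, all the poles are removed by the factor
$$\prod_{0\le i<j\le n}\bigl\{\sin\pi(\lambda_i+\lambda_j)\sin\pi(\lambda_i-\lambda_j)\bigr\}^3.$$
So $D$ is meromorphic on $\C^2$, and \eqref{swap} holds identically.

Define $Z(u,v)$ by $\Phi_u(Z)=(1-u)Y_1(u)$. By \eqref{Y} it is rational in both $u$ and $v$. Lemma \ref{family} gives the polar parts of $D$ in $u$ for $v\in I$, and they persist by continuation in $v$. Thus for $k\ge3$ the polar parts along the lines $u+v=k$ and $u-v=-k$ are
$$\frac{(-1)^kZ(u,v)}{u+v-k}\qquad\text{and}\qquad\frac{(-1)^kZ(u,v)}{u-v+k}.$$
Applied to the first of these, \eqref{swap} gives $Z(u,v)=\mathcal RZ(v,u)$ on infinitely many lines. By rationality this holds identically. Applied to the second, \eqref{swap} then shows that the polar part along $u-v=k$ is $(-1)^kZ(u,v)/(v-u+k)$.

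Applying $\Phi_u$ gives the residue of $w$ at $\mu+k$. The symmetry $u\mapsto1-u$ gives the other one.
\end{proof}

By Definition \ref{def}(a) and the Yang--Baxter equation, exchanging $\lambda_j$ and $\lambda_{j+1}$ conjugates $w$ by $\check R_j(\lambda_j-\lambda_{j+1})$. So Lemmas \ref{family} and \ref{second} hold for each pair $\lambda_j,Y_j$. Comparison with \eqref{phi} shows that
$$w(u)-\sum_j\Omega(u,\lambda_j)Y_j(u)$$
has no poles outside $\mathcal P$. At the points of $\mathcal P$ the function $w$ is regular. Each $\Omega(u,\lambda_j)Y_j(u)$ has at most simple poles there, since $\bW(1+\mu,\mu)=\bW(-\mu,\mu)=0$.

Hence the difference of the two sides of \eqref{recursion} is entire. The function $\varphi$ is bounded away from $\Z$, so by Lemma \ref{cont} and the maximum principle the difference is a polynomial. It tends to $0$ as $u\to i\infty$, so it vanishes. Proposition \ref{rec} is proved.\qed

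\section{Two and three sites}

We carry out the first step of the recursion. Put
$$\Gamma(u,v)=\frac{\bigl(1-(u-v)^2\bigr)\bigl(1-(u+v)^2\bigr)}{4uv}\,\Omega(u,v)=\gamma_0(u)+\gamma_1(u)v^2+\cdots,$$
so that
$$\gamma_0(u)=\frac{(1-u^2)^2}{2u}\varphi'(u),\qquad\gamma_1(u)=\frac{(1-u^2)^2}{12u}\varphi'''(u)-\frac{1+u^2}u\varphi'(u).$$
Put also $\beta(u)=u^{-4}\{\gamma_0(u)-\gamma_0(0)-u^2\gamma_1(u)\}$.

\begin{cor}
For every $J=1/(1-\xi^2)>0$,
\begin{align*}
\langle S_1\cdot S_2\rangle&=\tfrac14-\tfrac12\gamma_0(\xi),\\
\langle S_2\cdot S_3\rangle&=\tfrac14-\tfrac34\zeta(3)-\tfrac12\beta(\xi),\\
\langle S_1\cdot S_3\rangle&=\tfrac14-\tfrac12\gamma_0(\xi)+\tfrac12\gamma_1(\xi)-(1-\xi^2)\beta(\xi).
\end{align*}
At $\xi=0$ these are the values \eqref{values}.
\end{cor}

\begin{proof}
Let $n=1$. On traceless matrices a direct calculation gives $(u-\frac12)\mathbf t(u)=u\chi(u)+(u-1)\chi(u-1)$. So there $\bW(u+1,\mu)-\bW(u,\mu)=2u\chi(u)$, and
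$$\bW(u,\mu)=\tfrac13\prod_{m=0}^2(u-\mu-m)(u+\mu+m-1).$$
Formula \eqref{recursion} becomes
$$w(u)=\Bigl\{\frac{(u-\mu)(u-\mu-2)(1-(u+\mu)^2)}{2u\mu}\,\Omega(u,\mu)+\frac{u-\mu-3}{u-\mu-1}\Bigr\}\frac{2P-1}{12(u-1)},$$
and \eqref{Phi} gives $\tr\bigl((1-P)D_2(u,v)\bigr)=\Gamma(u,v)$.

Let $x,y,z,c$ be the traces of $1-P_{12}$, $1-P_{23}$, $1-P_{13}$, $[P_{12},P_{23}]$ against $D_3(u,0,v)$. They are even in $u$. By the construction in Section 4, $\tr_3D_3=D_2$. Together with Definition \ref{def}(a) this gives
\begin{equation}\label{lin}
x=\Gamma(u,0),\qquad x-v^2z-vc=(1-v^2)\Gamma(u,v).
\end{equation}
The relation $\tr_0F=D_2$ and \eqref{GXG} give
\begin{multline*}
(1-u^2)x+u(u-v)(u^2-uv-2)y+(u^2-v^2)z+(u-v)(1+uv)c\\
=(1-u^2)\bigl(1-(u-v)^2\bigr)\Gamma(0,v).
\end{multline*}
The part of this equation odd in $u$ is $(1-v^2)c=2v(1-u^2)(\Gamma(0,v)-y)$. Substitute it in \eqref{lin} and let $v\to0$ in both equations. We get
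\begin{gather*}
z=\gamma_0(u)-\gamma_1(u)+2(1-u^2)\bigl(y-\gamma_0(0)\bigr),\\
(1-u^2)\gamma_0(u)+u^2(u^2-2)y+u^2z=(1-u^2)^2\gamma_0(0).
\end{gather*}
Hence $y=\gamma_0(0)+\beta(u)$, where $\gamma_0(0)=\frac32\zeta(3)$. Since $S_i\cdot S_j=\frac14-\frac12(1-P_{ij})$, the formulas follow for imaginary $\xi$. They hold for all $J$ by Theorem \ref{main}(c). Expansion by \eqref{taylor} gives \eqref{values}.
\end{proof}

\section{Final comment}

Equation \eqref{inhom} shows where the arithmetic of the correlation functions comes from. Baxter's equation for a chain with isotropic ends has a full system of polynomial solutions. The opposite sign in \eqref{inhom} turns them into alternating sequences of residues, and summing over the poles gives $\varphi$. The reflection at the end of the chain then pairs $\varphi(u+v)$ with $-\varphi(u-v)$, which removes $\log2$.

The polynomial solutions depend on the $SU(2)$ invariance of the boundary, so the argument does not cover a boundary magnetic field. Also, although \eqref{recursion} gives $\langle S_1\cdot S_n\rangle$ in finitely many steps for each $n$, we have not extracted its behaviour as $n\to\infty$. That would describe the shape of the Kondo screening cloud.

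\end{document}
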